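# Strong Laws of Large Numbers from Empirical Sampling Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** An empirical sampling morphism turns an infinite sequence into a sample from its empirical measure. Fritz, Gonda, Lorenzin, Perrone and Shah Mohammed axiomatized such morphisms and derived synthetic forms of the de Finetti theorem, the Glivenko–Cantelli theorem and the strong law of large numbers. They work in quasi-Markov categories that are positive and $\sigma$-continuous and in which balanced idempotents split.

We prove the synthetic Glivenko–Cantelli theorem without any of these three assumptions. If every object has an empirical sampling morphism, we show that the copy maps are uniquely determined. It follows that a distribution object exists exactly when the resampling idempotent splits, and missing distribution objects can always be adjoined.

Examples show that none of the discarded assumptions follows from empirical sampling, and that permutation invariance cannot be discarded as well. We also construct an analytic space that has no empirical sampling morphism. Under analytic determinacy, the analytic spaces that have one are exactly the standard Borel spaces.

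## 1. Introduction

Strong laws of large numbers say that an infinite sequence of independent samples almost surely reveals the distribution that produced it. This can be phrased without limits. Draw an IID sequence, form its empirical measure, and draw a second IID sequence from that measure. Then the second sequence is independent of the first and has the same law.

Fritz, Gonda, Lorenzin, Perrone and Shah Mohammed [1] brought empirical measures into **categorical probability**. They call a partial morphism $\mathsf{es}:X^{\mathbb N}\to X$ an **empirical sampling morphism** if it is invariant under finite permutations and if resampling with it preserves exchangeable morphisms. They construct one on every standard Borel space. Their synthetic Glivenko–Cantelli theorem [1, Theorem 4.7] requires the ambient quasi-Markov category to satisfy three further conditions: positivity, $\sigma$-continuity, and the splitting of balanced idempotents [1, Assumption 4.1].

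The goal of this paper is to determine what follows from empirical sampling alone. Our results are as follows.

- **The Glivenko–Cantelli theorem needs none of the three conditions** (Theorem 4.6). One empirical sampling morphism on one object suffices. We state the theorem in a form that needs no distribution object. Whenever a distribution object exists, we also obtain the equations of [1] unchanged.
- **Splitting is necessary and sufficient for representability** (Theorem 4.4). Suppose that every object has an empirical sampling morphism. Then $X$ has a distribution object if and only if it has a de Finetti object, if and only if its resampling idempotent splits. Every such category embeds fully into an observationally representable one of the same kind (Theorem 4.5).
- **The generalization is strict** (Theorems 4.9 and 4.10). Each of the three conditions can fail in the presence of empirical sampling. Without permutation invariance, the Glivenko–Cantelli theorem is false.

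We also address a question from [1, Section 3.2], which asks for empirical sampling morphisms beyond standard Borel spaces. They exist on some such spaces, but not on all analytic ones (Theorem 3.8). On standard Borel spaces, our theorems give the same classical laws as those of [1].

**The main ideas, category-theoretically.** Removing $\sigma$-continuity is a matter of bookkeeping, since we never tensor infinitely many partial morphisms. Removing positivity takes two new arguments.

The first is a doubling argument (Lemma 3.3). Resample an exchangeable sequence and keep the original. The original is still exchangeable jointly with the result, so it can be replaced by a second resampling. Two resamplings are the odd and even halves of a single resampling, and hence have the law of the two halves of the original sequence.

The second argument deals with an obstacle to representability. Without positivity, isomorphisms need not be deterministic, so the object through which an idempotent splits might carry the wrong copy map. We prove that empirical sampling rules this out (Theorem 3.7). From two copy maps we build a pair of sequences whose $n$-th and $m$-th terms are related by the first map if $n>m$, and by the second otherwise. Empirical sampling can be applied to the two sequences in either order, and the two orders return the two maps.

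**Related work.** The closest work is [1], whose definitions we use, together with its companion [2] on partial morphisms. The first step of our doubling argument occurs in a special case in the proof of [1, Theorem 4.4]. Earlier synthetic results assume causality for the Hewitt–Savage law [3] and conditionals for the de Finetti theorem [4]. Both assumptions imply positivity [5, 6]. De Finetti objects were related to representability in [7, 8] and [1, Theorem 2.43].

It is known that positivity makes isomorphisms deterministic and determines the copy maps [5, 6]. Our proof from empirical sampling is modelled on Grothendieck's double limit criterion [9]. Our completion is a variant of the Blackwell envelope of [10]. Our non-positive example uses the privacy of fresh names [11], whose conflict with positivity was found in [12]. The new point is that privacy can coexist with Kolmogorov products and empirical sampling.

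In measure theory, de Finetti's theorem holds on analytic spaces [13] and fails on some separable metric spaces [14]. The individual exchangeable sequences that are conditionally IID are characterized in [15]. Empirical sampling asks for a single kernel that serves all exchangeable laws.

**Brief outline.** Section 2 fixes the framework. Section 3 studies empirical sampling morphisms, and Section 4 derives the main theorems. The counterexamples are verified in Appendix A, and the measure-theoretic proofs are in Appendix B.

## 2. Quasi-Markov Categories

### 2.1. Basic Definitions

A **CD category** is a symmetric monoidal category whose objects carry commutative comonoid structures $(\mathrm{copy}_X,\mathrm{del}_X)$, compatibly with the tensor product. We suppress coherence isomorphisms. For morphisms $f,g$ with common domain $A$, put
$$\langle f,g\rangle:=(f\otimes g)\,\mathrm{copy}_A,$$
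and similarly for longer lists. A morphism $f$ is

- **total** if $\mathrm{del}\,f=\mathrm{del}$;
- **quasi-total** if $\langle f,\mathrm{del}\,f\rangle=f$;
- **copyable** if $\mathrm{copy}\,f=\langle f,f\rangle$;
- **deterministic** if it is total and copyable.

For copyable $d$ we have $\langle f,g\rangle d=\langle fd,gd\rangle$. Composites and pairings of copyable morphisms are copyable.

A CD category is **Markov** if all morphisms are total, and **quasi-Markov** if all are quasi-total. From now on, $\mathsf C$ is a quasi-Markov category. The morphism $\mathrm{dom}(f):=\langle\mathrm{del}\,f,\mathrm{id}\rangle$ is copyable and satisfies $f\,\mathrm{dom}(f)=f$. In particular, monomorphisms are total [1, Lemma 2.8 and Section 2.3].

The next two notions are needed only for comparison with [1]. The category is **positive** if $\langle g,\mathrm{id}\rangle f=\langle gf,f\rangle$ whenever $gf$ is copyable. Write $f\sqsupseteq g$ for $f\,\mathrm{dom}(g)=g$. A positive category is **$\sigma$-continuous** if descending sequences in this order have meets, and these are preserved by composition and tensor.

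### 2.2. Kolmogorov Powers and IID Morphisms

Let $\mathbb N=\{1,2,\dots\}$. A **Kolmogorov power** $X^{\mathbb N}$ is a limit of the finite powers $X^n$ along deletion of the last factor. Its projections $\pi_n$ must be deterministic, and the limit must be preserved by every functor $-\otimes Y$. Kolmogorov products of other sequences of objects are defined in the same way. Any power that we write down is assumed to exist.

By iterating the universal property, a morphism into a finite tensor product of Kolmogorov powers is the same as a compatible family of finite marginals. It is copyable if these marginals are [1, Lemma 2.22]. Rearranging, copying and deleting coordinates therefore defines deterministic morphisms. We use in particular
$$X^\sigma:(x_n)\mapsto(x_{\sigma(n)}),\qquad \beta:(x_n)\mapsto\big((x_{2n-1}),(x_{2n})\big),\qquad \omega:(x_n)\mapsto\big(x_1,(x_{n+1})\big),$$
where $\sigma:\mathbb N\to\mathbb N$ is injective. A total morphism $h:X\to Z$ induces $h^{\mathbb N}:X^{\mathbb N}\to Z^{\mathbb N}$.

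For $p:A\to X$, the morphisms $p^{(n)}:=\langle p,\dots,p\rangle$ are compatible by quasi-totality. They define the **IID morphism** $p^{(\mathbb N)}:A\to X^{\mathbb N}$. Comparing finite marginals gives, for copyable $d$,
$$p^{(\mathbb N)}d=(pd)^{(\mathbb N)},\qquad X^\sigma p^{(\mathbb N)}=p^{(\mathbb N)},\qquad \beta\,p^{(\mathbb N)}=\langle p^{(\mathbb N)},p^{(\mathbb N)}\rangle. \tag{2.1}$$

If $f:A\to X^{\mathbb N}\otimes Y$ and $g$ has domain $X^{\mathbb N}$, we abbreviate $(g\otimes\mathrm{id}_Y)f$ to $gf$. We call $f$ **exchangeable**, with **parameter** $Y$, if $X^\sigma f=f$ for all finite permutations $\sigma$. Every injection agrees with a finite permutation on any given finite set, so an exchangeable $f$ satisfies
$$X^\sigma f=f\quad\text{for all injections }\sigma. \tag{2.2}$$
A morphism $s:X^{\mathbb N}\to Z$ is **invariant** if $sX^\sigma=s$ for all finite permutations $\sigma$.

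### 2.3. Distribution Objects and de Finetti Objects

A **distribution object** for $X$ is an object $PX$ with a morphism $\mathsf{samp}:PX\to X$ such that every $p:A\to X$ equals $\mathsf{samp}\,p^\sharp$ for a unique copyable $p^\sharp$. The category is **representable** if every object has one. It is **observationally representable** if, in addition, every $\mathsf{samp}^{(\mathbb N)}$ is monic.

A **de Finetti object** for $X$ is an object $Q$ with $\ell:Q\to X$ such that every exchangeable $f:A\to X^{\mathbb N}\otimes Y$ factors uniquely through $\ell^{(\mathbb N)}\otimes\mathrm{id}_Y$.

**Remark 2.1.** It is asked in [1, Section 2.5] whether $\mathsf{samp}$ is always total. It is. The copyable morphisms $\mathrm{dom}(\mathsf{samp})$ and $\mathrm{id}_{PX}$ have the same composite with $\mathsf{samp}$, so they are equal by uniqueness.

## 3. Empirical Sampling Morphisms

### 3.1. The Definition

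**Definition 3.1** ([1, Definition 3.1]). An **empirical sampling morphism** for $X$ is a morphism $\mathsf{es}:X^{\mathbb N}\to X$ with the following properties.

1. **Permutation invariance:** $\mathsf{es}$ is invariant.
2. **Empirical adequacy:** $\mathsf{es}^{(\mathbb N)}f=f$ for every exchangeable $f:A\to X^{\mathbb N}\otimes Y$.

We write $r:=\mathsf{es}^{(\mathbb N)}$ for the **resampling** morphism. By (2.1), it is invariant and exchangeable, and so it is idempotent. Taking the first coordinate in the adequacy axiom gives $\mathsf{es}\,f=\pi_1f$ for exchangeable $f$.

When all objects are considered together, the parameter in the adequacy axiom is redundant.

**Proposition 3.2** (Adequacy without parameters). *Suppose that every object $X$ has a morphism $e_X:X^{\mathbb N}\to X$ satisfying empirical adequacy for $Y=I$. Then every $e_X$ satisfies it for all $Y$.*

*Proof.* Let $f:A\to X^{\mathbb N}\otimes Y$ be exchangeable, and consider the coordinate maps
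$$j:\big((x_n),y\big)\mapsto\big((x_n,y)\big)_n,\qquad k:\big((x_n,y_n)\big)_n\mapsto\big((x_{n+1})_n,y_1\big).$$
Then $jf:A\to(X\otimes Y)^{\mathbb N}$ is exchangeable, and $kjf=f$ by (2.2). Let $p$ and $q$ be the two marginals of $e_{X\otimes Y}$. Comparing finite marginals gives $k\,e_{X\otimes Y}^{(\mathbb N)}=\langle p^{(\mathbb N)},q\rangle$. Hence
$$f=k\,e_{X\otimes Y}^{(\mathbb N)}\,jf=\langle p^{(\mathbb N)},q\rangle\,jf.$$
Since $e_X^{(\mathbb N)}p^{(\mathbb N)}=p^{(\mathbb N)}$, the claim follows. ∎

### 3.2. Doubling an Exchangeable Sequence

**Lemma 3.3** (Doubling). *Let $X$ have an empirical sampling morphism. For exchangeable $f:A\to X^{\mathbb N}\otimes Y$ and invariant $s:X^{\mathbb N}\to Z$,*
$$\langle s,\mathrm{id}\rangle f=\langle s,r\rangle f=(s\otimes\mathrm{id})\,\beta f. \tag{3.1}$$

*Proof.* For a finite permutation $\sigma$, invariance of $s$ and copyability of $X^\sigma$ give
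$$(\mathrm{id}\otimes X^\sigma)\langle s,\mathrm{id}\rangle=\langle sX^\sigma,X^\sigma\rangle=\langle s,\mathrm{id}\rangle X^\sigma.$$
So $\langle s,\mathrm{id}\rangle f$ is exchangeable with parameter $Z\otimes Y$. Empirical adequacy gives the first equation.

Apply that equation to $s=r$ and swap the two outputs. Using (2.1) and adequacy once more,
$$\langle\mathrm{id},r\rangle f=\langle r,r\rangle f=\beta rf=\beta f.$$
Composing with $s\otimes\mathrm{id}$ gives the second equation. ∎

**Corollary 3.4** (Hewitt–Savage law). *Let $X$ have an empirical sampling morphism. For every $p:A\to X$ and invariant $s:X^{\mathbb N}\to Z$,*
$$\langle s,\mathrm{id}\rangle\,p^{(\mathbb N)}=\langle s\,p^{(\mathbb N)},p^{(\mathbb N)}\rangle. \tag{3.2}$$
*If $s$ is copyable, then so is $s\,p^{(\mathbb N)}$.*

*Proof.* Equation (3.2) combines (3.1) with (2.1). Composing it with $\mathrm{id}\otimes s$ gives $\langle s,s\rangle p^{(\mathbb N)}=\langle sp^{(\mathbb N)},sp^{(\mathbb N)}\rangle$. For copyable $s$, the left-hand side is $\mathrm{copy}\,s\,p^{(\mathbb N)}$. ∎

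Empirical sampling morphisms are neither unique nor natural [1, Section 3.2]. However, they have both properties almost surely.

**Corollary 3.5** (Almost sure naturality). *Let $X$ and $Z$ have empirical sampling morphisms, and let $h:X\to Z$ be total. For exchangeable $f:A\to X^{\mathbb N}\otimes Y$,*
$$\langle\mathsf{es}_Z\,h^{\mathbb N},\mathrm{id}\rangle f=(h\otimes\mathrm{id})\,\omega f=\langle h\,\mathsf{es}_X,\mathrm{id}\rangle f.$$

*Proof.* The morphism $\mathsf{es}_Zh^{\mathbb N}$ is invariant, so the left-hand side equals $(\mathsf{es}_Zh^{\mathbb N}\otimes\mathrm{id})\beta f$. Now $(h^{\mathbb N}\otimes\mathrm{id})\beta f$ is exchangeable in $Z^{\mathbb N}$, with the even terms as part of the parameter. Adequacy for $Z$ lets us replace $\mathsf{es}_Z$ by $\pi_1$. By (2.2), we have $(\pi_1\otimes\mathrm{id})\beta f=\omega f$. This proves the first equation. The second follows from the case $h=\mathrm{id}_X$ of the first. ∎

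As a consequence, empirical sampling passes to retracts. In contrast to [1, Lemma 3.3], the inclusion need not be copyable.

**Lemma 3.6** (Retracts). *Let $\iota:E\to W$ and $\rho:W\to E$ satisfy $\rho\iota=\mathrm{id}$. If every finite power of $W$ has an empirical sampling morphism, then $e:=\rho\,\mathsf{es}_W\,\iota^{\mathbb N}$ is one for $E$.*

*Proof.* The monomorphism $\iota$ is total, so $e$ is defined, and it is invariant. Fix $k\in\mathbb N$ and an exchangeable $f:A\to E^{\mathbb N}\otimes Y$. Let $\mathrm{pr}_i:W^k\to W$ be the projections, and put
$$g:=(\iota^{(k)})^{\mathbb N}f,\qquad s_i:=\mathsf{es}_W\,\mathrm{pr}_i^{\mathbb N}.$$
Then $g$ is exchangeable and $e^{(k)}f=\rho^{\otimes k}\langle s_1,\dots,s_k\rangle g$.

By Corollary 3.5, computing $s_i$ on an exchangeable sequence while keeping the sequence amounts to removing its first term and applying $\mathrm{pr}_i$ to that term. The remaining sequence is exchangeable, with the new output added to the parameter. Doing this $k$ times and then deleting the sequence gives
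$$\langle s_1,\dots,s_k\rangle g=(\mathrm{pr}_1\otimes\dots\otimes\mathrm{pr}_k)\,\pi_kg=\iota^{\otimes k}\pi_kf.$$
Hence $e^{(k)}f=\pi_kf$ for all $k$. ∎

### 3.3. Uniqueness of Copying

**Theorem 3.7** (Empirical sampling determines the copy map). *Suppose that every finite power of $X$ has an empirical sampling morphism. Then $\mathrm{copy}_X$ is the only commutative comonoid structure on $X$ with counit $\mathrm{del}_X$. In particular, every isomorphism out of $X$ is deterministic.*

*Proof.* For such a structure $\Delta$, let $\Delta^{[n]}:X\to X^n$ be its iterates. They define an exchangeable morphism $c_\Delta:X\to X^{\mathbb N}$ satisfying
$$\beta c_\Delta=(c_\Delta\otimes c_\Delta)\Delta,\qquad \mathsf{es}\,c_\Delta=\pi_1c_\Delta=\mathrm{id}_X.$$

*Step 1: empirical sampling ignores a finite block.* Let $t:X\to X^k\otimes X^k$ have first marginal $\Delta^{[k]}$ and second marginal $t'$. Define $g:X\to X^{\mathbb N}\otimes X^k$ from $(t\otimes c_\Delta)\Delta$ by prepending the first $k$ outputs of $t$ to the sequence. We claim that
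$$(\mathsf{es}\otimes\mathrm{id})\,g=(\mathrm{id}\otimes t')\,\Delta. \tag{3.3}$$

To see this, we repeat the block infinitely often. Put $B:=X^k\otimes X^k$. Since $t$ is total, we can form the exchangeable morphism $F:=t^{\mathbb N}c_\Delta:X\to B^{\mathbb N}$, and $\beta F=(F\otimes F)\Delta$. Let $u:B^{\mathbb N}\to X^{\mathbb N}$ concatenate the first halves of all blocks. Let $v:B^{\mathbb N}\to X^k$ extract the second half of the first block. Coassociativity gives, on finite marginals,
$$uF=c_\Delta,\qquad vF=t',\qquad \langle u,v\rangle F=g.$$
A finite permutation of blocks induces a finite permutation of the concatenated sequence, so $\mathsf{es}\,u$ is invariant. Lemma 3.3, applied to the object $B$, yields
$$\langle\mathsf{es}\,u,\mathrm{id}\rangle F=(\mathsf{es}\,uF\otimes F)\Delta=(\mathrm{id}\otimes F)\Delta.$$
Composing with $\mathrm{id}\otimes v$ proves (3.3).

*Step 2: a double limit.* Let $\Delta_0,\Delta_1$ be two structures, with infinite iterates $c_0,c_1$. We define $T_k:X\to X^k\otimes X^k$, with outputs labelled $y_1,\dots,y_k$ and $z_1,\dots,z_k$. Start with $T_0:=\mathrm{del}$. To obtain $T_{k+1}$:

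- apply $\Delta_1$ and call one output $z_{k+1}$;
- apply $\Delta_0$ to the other output and call one result $y_{k+1}$;
- apply $T_k$ to the remaining wire.

Deleting $y_{k+1}$ and $z_{k+1}$ returns $T_k$ by the counit laws. So the $T_k$ are the marginals of a morphism $\psi:X\to X^{\mathbb N}\otimes X^{\mathbb N}$.

Let $m>k$. By the comonoid laws, and up to reordering outputs,

- deleting $z_{k+1},\dots,z_m$ from $T_m$ leaves $(T_k\otimes\Delta_0^{[m-k]})\Delta_0$;
- deleting $y_{k+1},\dots,y_m$ from $T_m$ leaves $(T_k\otimes\Delta_1^{[m-k]})\Delta_1$.

The case $k=0$ shows that the two marginals of $T_m$ are $\Delta_0^{[m]}$ and $\Delta_1^{[m]}$. Thus $(\mathrm{id}\otimes\pi_k)\psi$ is the morphism $g$ of Step 1 for $\Delta=\Delta_0$ and $t=T_k$. Equation (3.3) gives $(\mathsf{es}\otimes\pi_k)\psi=(\mathrm{id}\otimes\Delta_1^{[k]})\Delta_0$ for every $k$. The same argument applies with the two sequences exchanged. Therefore
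$$(\mathsf{es}\otimes\mathrm{id})\psi=(\mathrm{id}\otimes c_1)\Delta_0,\qquad(\mathrm{id}\otimes\mathsf{es})\psi=(c_0\otimes\mathrm{id})\Delta_1.$$
Apply $\mathsf{es}$ to the remaining sequence in each equation. We obtain
$$\Delta_0=(\mathsf{es}\otimes\mathsf{es})\psi=\Delta_1.$$

Finally, an isomorphism $h:X\to Z$ is total. Hence $(h^{-1}\otimes h^{-1})\,\mathrm{copy}_Z\,h$ is a commutative comonoid structure with counit $\mathrm{del}_X$. It equals $\mathrm{copy}_X$, so $h$ is copyable. ∎

### 3.4. Empirical Sampling Beyond Standard Borel Spaces

Definition 3.1 makes sense for any measurable space $X$. As in [1], we take $\mathsf{es}$ to be a Markov kernel defined on a *measurable* subset of $X^{\mathbb N}$. Adequacy says that every exchangeable probability measure is concentrated on this subset and is preserved by resampling. A parameter adds nothing here, since one can restrict the measure to each event in the parameter space.

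Let $K:=\{0,1\}^{\mathbb N}$, and give its subsets the trace $\sigma$-algebra. A subset is **universally null** if it is null for every atomless Borel probability measure.

**Theorem 3.8** (Empirical sampling on other spaces).

1. *If $Z\subseteq K$ is universally null, then $K\setminus Z$ has an empirical sampling morphism. In particular, some spaces that are not standard Borel have one.*
2. *There is an analytic space that has no empirical sampling morphism.*
3. *Under analytic determinacy, an analytic space has an empirical sampling morphism if and only if it is standard Borel. If $V=L$, this equivalence fails.*

The first two parts are theorems of ZFC. By [13], the second shows that empirical sampling is strictly stronger than de Finetti's theorem. The proof is in Appendix B.

## 4. Synthetic Laws of Large Numbers

### 4.1. Our Assumption

**Assumption 4.1.** Every object of the quasi-Markov category $\mathsf C$ has a Kolmogorov power and an empirical sampling morphism.

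By Proposition 3.2, adequacy only has to be checked for $Y=I$. We say explicitly when this assumption is used. The other results concern a single object $X$ with an empirical sampling morphism.

### 4.2. Representability and the de Finetti Theorem

A **splitting** of $r$ is a factorization $r=\iota\rho$ with $\rho\iota=\mathrm{id}$. Note that $\iota=r\iota$ is then exchangeable, and $\rho=\rho r$ is invariant.

**Proposition 4.2** (Splitting of resampling). *For an object $X$ with an empirical sampling morphism, the following are equivalent:*

1. *$X$ has a distribution object.*
2. *$X$ has a de Finetti object.*
3. *$r$ has a splitting with $\rho$ copyable.*

*In this case $(PX,\mathsf{samp})$ is a de Finetti object, and for every $p:A\to X$,*
$$r=\mathsf{samp}^{(\mathbb N)}\,\mathsf{es}^\sharp,\qquad \mathsf{es}^\sharp\,p^{(\mathbb N)}=p^\sharp,\qquad \mathsf{es}^\sharp\,\mathsf{samp}^{(\mathbb N)}=\mathrm{id}_{PX}. \tag{4.1}$$

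*Proof.* (1)⇒(3). The first equation of (4.1) follows from (2.1). The morphism $\mathsf{es}^\sharp$ is invariant, because $\mathsf{es}^\sharp X^\sigma$ is copyable and its composite with $\mathsf{samp}$ is $\mathsf{es}$. By Corollary 3.4, $\mathsf{es}^\sharp p^{(\mathbb N)}$ is copyable. Its composite with $\mathsf{samp}$ is $\mathsf{es}\,p^{(\mathbb N)}=p$, so it equals $p^\sharp$. Taking $p=\mathsf{samp}$ gives the last equation.

(2)⇒(3). Put $\iota:=\ell^{(\mathbb N)}$, which is monic. Since $r$ is exchangeable, we have $r=\iota\rho$ for some $\rho$. From $r\iota=\iota$ we get $\rho\iota=\mathrm{id}$. By (2.1),
$$(\iota\otimes\iota)\,\mathrm{copy}\,\rho=\beta\iota\rho=\langle r,r\rangle=(\iota\otimes\iota)\langle\rho,\rho\rangle.$$
Cancelling the split monomorphism $\iota\otimes\iota$ shows that $\rho$ is copyable.

(3)⇒(1) and (2). Put $\ell:=\pi_1\iota$, so that $\ell\rho=\mathsf{es}$. Then $\ell^{(\mathbb N)}\rho=r=\iota\rho$, and hence $\iota=\ell^{(\mathbb N)}$. By adequacy, every exchangeable morphism factors through the split monomorphism $\iota\otimes\mathrm{id}_Y$. This gives a de Finetti object.

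For any $p:A\to X$, the morphism $\rho\,p^{(\mathbb N)}$ is copyable by Corollary 3.4, and $\ell\rho\,p^{(\mathbb N)}=p$. If $d$ is copyable with $\ell d=p$, then $d=\rho\,\ell^{(\mathbb N)}d=\rho\,p^{(\mathbb N)}$. So the same object is a distribution object. ∎

The next lemma uses no copy map on the splitting object. It therefore also applies to splittings in the Karoubi envelope.

**Lemma 4.3.** *Let $r=\iota\rho$ be a splitting through an object $Q$. Then $\Delta:=\langle\rho,\rho\rangle\iota$ is a commutative comonoid structure on $Q$ with counit $\mathrm{del}\,\iota$, and $\Delta\rho=\langle\rho,\rho\rangle$.*

*Proof.* We have $(\iota\otimes\iota)\Delta=\langle r,r\rangle\iota=\beta r\iota=\beta\iota$. After composition with tensor powers of the split monomorphism $\iota$, the comonoid laws therefore become
$$(\beta\otimes\mathrm{id})\beta\iota=(\mathrm{id}\otimes\beta)\beta\iota,\qquad \mathrm{swap}\,\beta\iota=\beta\iota,\qquad(\mathrm{id}\otimes\mathrm{del})\beta\iota=\iota.$$
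In each equation, the two sides differ by an injective reindexing of the sequence, so all three hold by (2.2). Finally, $(\iota\otimes\iota)\Delta\rho=\beta r=(\iota\otimes\iota)\langle\rho,\rho\rangle$. ∎

**Theorem 4.4** (Representability and synthetic de Finetti theorem). *Given Assumption 4.1, the following are equivalent for every object $X$:*

1. *The resampling idempotent of $X$ splits.*
2. *$X$ has a distribution object.*
3. *$X$ has a de Finetti object.*

*In particular, $\mathsf C$ is representable if and only if it is observationally representable, if and only if all resampling idempotents split.*

*Proof.* Let $r=\iota\rho$ be any splitting, through an object $Q$. The monomorphism $\iota$ is total, so the comonoid structure $\Delta$ of Lemma 4.3 has counit $\mathrm{del}_Q$. Theorem 3.7 gives $\Delta=\mathrm{copy}_Q$. Hence $\rho$ is copyable, and Proposition 4.2 applies. Observationality follows from (4.1). ∎

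Lemma 3.3 gives $\langle r,\mathrm{id}\rangle r=\langle r,r\rangle r$, which says that $r$ is balanced in the sense of [10]. So Theorem 4.4 contains [1, Theorem 4.4 and Corollary 4.5], with positivity and $\sigma$-continuity deleted from the hypotheses. The splitting condition that remains can always be arranged.

**Theorem 4.5** (Adjoining distribution objects). *Given Assumption 4.1, $\mathsf C$ is a full CD subcategory of an observationally representable quasi-Markov category $\widehat{\mathsf C}$ that satisfies Assumption 4.1. The inclusion preserves Kolmogorov powers and empirical sampling morphisms.*

*Proof.* Let $\mathsf D$ be the CD category of commutative comonoids in the Karoubi envelope of $\mathsf C$, with all morphisms of the underlying objects. Every object of $\mathsf D$ is a retract of an object of $\mathsf C$. Hence Kolmogorov powers in $\mathsf C$ remain such in $\mathsf D$, and adequacy extends to domains and parameters in $\mathsf D$.

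Call $E$ a *quotient* of $W$ if there are a total $\iota:E\to W$ and a copyable $\rho:W\to E$ with $\rho\iota=\mathrm{id}$. This relation is transitive and compatible with tensor products. Call $E$ *admissible* if it is a quotient of an object of $\mathsf C$. For $g:E\to E'$ between admissible objects, quasi-totality of $\iota'g\rho$ in $\mathsf C$ reads
$$\iota'\langle g,\mathrm{del}\,g\rangle\rho=\iota'g\rho.$$
So $g$ is quasi-total, and the admissible objects form a quasi-Markov category.

Let $\widehat{\mathsf C}$ consist of the objects $E$ that have an admissible Kolmogorov power in $\mathsf D$. Such an $E$ is admissible, being a quotient of $E^{\mathbb N}$ via $\mathrm{id}^{(\mathbb N)}$ and $\pi_1$. The category $\widehat{\mathsf C}$ contains $\mathsf C$. It is closed under tensor products and Kolmogorov powers, since $(E\otimes E')^{\mathbb N}\cong E^{\mathbb N}\otimes E'^{\mathbb N}$ and $(E^{\mathbb N})^{\mathbb N}\cong E^{\mathbb N}$. By Lemma 3.6, it satisfies Assumption 4.1.

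Fix $E\in\widehat{\mathsf C}$ and put $U:=E^{\mathbb N}$. Split its resampling idempotent as $\iota\rho$ in the Karoubi envelope, through $Q$. Lemma 4.3 makes $Q$ a quotient of $U$. By Theorem 4.4, it remains to construct an admissible Kolmogorov power of $Q$.

Consider the object of arrays $M:=E^{\mathbb N\times\mathbb N}$. Regarding an array as its sequence of columns, we have $\mathsf{es}_U:M\to U$. Let $q_k:M\to E$ be its $k$-th coordinate. Define $e:M\to M$ by requiring its marginal on distinct positions $(k_1,n_1),\dots,(k_m,n_m)$ to be $\langle q_{k_1},\dots,q_{k_m}\rangle$. These marginals are compatible, because $\mathrm{del}\,q_k=\mathrm{del}\,\mathsf{es}_U$ for all $k$.

Call $f:A\to M\otimes Y$ *row-exchangeable* if it is exchangeable in each row separately. The morphism $e$ has this property. Conversely, a row-exchangeable $f$ is exchangeable as a sequence of columns, as one sees on finite marginals. By adequacy for $U$, the marginal of $ef$ on the positions $(k_j,n_j)$ is the marginal of $f$ on the positions $(k_j,j)$. By row-exchangeability, this is the marginal of $f$ on the $(k_j,n_j)$. So $e$ is an idempotent that fixes exactly the row-exchangeable morphisms.

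Split $e=\iota'\rho'$ through $F$. Morphisms $A\to Q^n\otimes Y$ correspond to morphisms $A\to U^n\otimes Y$ that are exchangeable in each of the $n$ factors. Hence $F\otimes Y$ is the limit of the $Q^n\otimes Y$. With the induced comonoid structure, $F$ is a Kolmogorov power of $Q$, and $\iota'=\iota^{\mathbb N}$ is total. The finite marginals of $\rho'$ are $\langle\rho\,q_1^{(\mathbb N)},\dots,\rho\,q_n^{(\mathbb N)}\rangle$, which are copyable by Corollary 3.4. So $F$ is a quotient of the admissible object $M$. ∎

### 4.3. The Synthetic Glivenko–Cantelli Theorem

**Theorem 4.6** (Synthetic Glivenko–Cantelli theorem). *Let $X$ be an object of an arbitrary quasi-Markov category, with a Kolmogorov power and an empirical sampling morphism. For every exchangeable $f:A\to X^{\mathbb N}\otimes Y$ and every $p:A\to X$,*
$$\langle\mathsf{es}^{(\mathbb N)},\mathrm{id}\rangle f=\beta f,\qquad \langle\mathsf{es}^{(\mathbb N)},\mathrm{id}\rangle\,p^{(\mathbb N)}=\langle p^{(\mathbb N)},p^{(\mathbb N)}\rangle. \tag{4.2}$$
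*If $X$ has a distribution object, then moreover*
$$\langle\mathsf{es}^\sharp,\mathrm{id}\rangle f=\langle\mathrm{id},\mathsf{samp}^{(\mathbb N)}\rangle\,\mathsf{es}^\sharp f,\qquad \langle\mathsf{es}^\sharp,\mathrm{id}\rangle\,p^{(\mathbb N)}=\langle p^\sharp,p^{(\mathbb N)}\rangle. \tag{4.3}$$

*Proof.* Lemma 3.3 gives $\langle r,\mathrm{id}\rangle f=\langle r,r\rangle f=\beta rf=\beta f$. Taking $f=p^{(\mathbb N)}$ gives the second equation of (4.2).

Now let $PX$ exist. The morphism $\mathsf{es}^\sharp$ is invariant and copyable, so (3.1) and (4.1) give
$$\langle\mathsf{es}^\sharp,\mathrm{id}\rangle f=\langle\mathsf{es}^\sharp,\mathsf{samp}^{(\mathbb N)}\mathsf{es}^\sharp\rangle f=\langle\mathrm{id},\mathsf{samp}^{(\mathbb N)}\rangle\,\mathsf{es}^\sharp f.$$
The last equation is (3.2) with $s=\mathsf{es}^\sharp$, combined with (4.1). ∎

For $Y=I$, the equations (4.3) are the conclusion of [1, Theorem 4.7]. Under Assumption 4.1, they always hold in $\widehat{\mathsf C}$.

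**Corollary 4.7** (Synthetic strong law). *Let $X$ have an empirical sampling morphism and a distribution object. For all $p:I\to X$ and $m:PX\to Z$, the morphism $m\,\mathsf{es}^\sharp$ is $p^{(\mathbb N)}$-almost surely equal to the constant $m\,p^\sharp$. That is,*
$$\langle m\,\mathsf{es}^\sharp,\mathrm{id}\rangle\,p^{(\mathbb N)}=m\,p^\sharp\otimes p^{(\mathbb N)}.$$

*Proof.* Compose the second equation of (4.3) with $m\otimes\mathrm{id}$. ∎

### 4.4. The Role of the Hypotheses

The hypothesis that we have kept can be recovered from the conclusions.

**Proposition 4.8** (Converse). *Let $(Q,\ell)$ be a de Finetti object for $X$. Then $s\mapsto\ell s$ is a bijection from the invariant copyable left inverses of $\ell^{(\mathbb N)}$ to the empirical sampling morphisms for $X$.*

*Proof.* For such an $s$, the morphism $\ell s$ is invariant. Moreover, $(\ell s)^{(\mathbb N)}=\ell^{(\mathbb N)}s$ fixes every morphism that factors through $\ell^{(\mathbb N)}\otimes\mathrm{id}_Y$, which is adequacy. Conversely, given $\mathsf{es}$, the proof of Proposition 4.2 shows that $(Q,\ell)$ is a distribution object and that $s=\mathsf{es}^\sharp$ is the unique preimage. ∎

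The hypotheses that we have discarded cannot be recovered.

**Theorem 4.9** (Independence of the discarded assumptions). *Among the categories satisfying Assumption 4.1, there are:*

1. *a Markov category with countable Kolmogorov products that is neither positive nor representable;*
2. *an observationally representable category that is not positive;*
3. *a positive category that is not $\sigma$-continuous.*

In the first example, some balanced idempotent fails to split, by Theorem 4.4.

**Theorem 4.10** (Permutation invariance is needed). *There is a Markov category with countable Kolmogorov products in which every object has a morphism satisfying empirical adequacy, but for some object $X$, no morphism $X^{\mathbb N}\to X$ satisfies the second equation of (4.2) for all $p$.*

Both theorems are proved in Appendix A. One question remains open. The proof of Theorem 4.4 uses empirical sampling on the finite powers of the splitting object. We do not know whether an arbitrary splitting gives a distribution object when only $X$ itself has an empirical sampling morphism.

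## Appendix A. The Counterexamples

### A.1. Visible and Sealed Names

We construct a category of programs that handle names. A sealed name can be tested against a visible one, but it cannot be revealed.

**Programs.** A *name* is an element of $(0,1]$. An object is a countable set of *registers*, each declared *visible* or *sealed*. The tensor product is disjoint union. A *configuration* $x$ puts a name in each visible register, and a name or $0$ in each sealed register. A name is *visible in* $x$ if some visible register holds it. The *pattern* of $x$ records which registers hold equal values and which hold $0$. For a set $B$ of names not visible in $x$, let $x\setminus B$ be the result of replacing these names by $0$.

A *program* is a Markov kernel between configuration spaces of the following form. As a Borel function of the input pattern, each output register is told to copy a specified input register, to hold $0$, or to hold $U_k$. Here $U_1,U_2,\dots$ are independent uniform *new* names. New names are almost surely distinct from each other and from all input names. So the output pattern is almost surely a Borel function of the input pattern, and programs are closed under composition. They are also closed under tensor products and include the structure maps. They therefore form a Markov category.

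The *normal form* $f^\circ$ of a program replaces every new name that is not visible in the output by $0$. The measure $f^\circ(x)$ determines, and is determined by, a non-random *table* with two kinds of entries:

- for each output register, the name of $x$ that it holds, if any;
- for each visible output register $i$ and each output register $j$, whether they hold the same name.

Call $f$ *discreet* if it satisfies the following conditions.

- **(D1)** Every name of $x$ that is visible in the output is visible in $x$.
- **(D2)** If $B$ is a countable set of names not visible in $x$, then $f^\circ(x\setminus B)$ is the image of $f^\circ(x)$ under $y\mapsto y\setminus B$.

Given (D1), condition (D2) says that passing to $x\setminus B$ only removes from the table the entries that mention names of $B$.

**Lemma A.1.** *Discreet programs are closed under composition and tensor products. They satisfy $(gf)^\circ=(g^\circ f^\circ)^\circ$ and $(f\otimes g)^\circ=f^\circ\otimes g^\circ$.*

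*Proof.* The claims on tensor products hold because the two factors use distinct new names. Condition (D1) is clearly preserved by composition.

Draw $y$ from $f(x)$ and $z$ from $g(y)$. Then $(gf)^\circ(x)$ is the law of $H_x(z)$, where $H_x$ erases all names that neither occur in $x$ nor are visible in $z$. Since $H_x$ erases the invisible new names of $g$ anyway, we may draw $z$ from $g^\circ(y)$. Let $B$ consist of the names of $y$ that neither occur in $x$ nor are visible in $y$. Then $y\setminus B$ has law $f^\circ(x)$. Given $y$, the configuration $z\setminus B$ has law $g^\circ(y\setminus B)$ by (D2). By (D1), we have $H_x(z\setminus B)=H_x(z)$. This proves $(gf)^\circ=(g^\circ f^\circ)^\circ$.

For (D2), let $B$ now be a countable set of names not visible in $x$. Draw $y$ from $f^\circ(x)$ and $z$ from $g^\circ(y)$. By (D1), the names of $B$ are almost surely invisible in $y$ and $z$. Applying (D2) twice shows that $z\setminus B$ has law $g^\circ f^\circ(x\setminus B)$. Finally, $H_{x\setminus B}(z\setminus B)=H_x(z)\setminus B$. ∎

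The structure maps are discreet. Hence discreet programs, modulo equality of normal forms, form a Markov category $\mathsf{Name}$.

**Proof of Theorem 4.9.** For (1), we verify four properties of $\mathsf{Name}$.

*Kolmogorov products.* These are the disjoint unions, with the evident deterministic projections. Marginalization restricts tables, and each entry involves at most two output registers. So a morphism into $\bigsqcup_nX_n\sqcup Y$ is determined by its finite marginals.

Conversely, the union of a compatible family of tables defines a program. Registers holding a name of the input copy it. The other visible registers receive new names, equal exactly when the table says so. Each remaining sealed register receives the name of a visible register matched with it, or $0$ if there is none. This is consistent, because any finitely many registers belong to a single marginal. The instructions are Borel in the pattern, and (D1) and (D2) hold entry by entry.

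*Empirical sampling.* Given a sequence $(x_n)$ of configurations of $X$, consider for each register $i$ the sequence $(x_n(i))_n$. If it is eventually constant, $\mathsf{es}$ writes the eventual value into $i$. Otherwise it writes a new name. Two such registers receive the same new name exactly when their sequences eventually agree. This is an invariant program, and it satisfies (D1).

In its table, $j$ holds an input name $a$ exactly when $x_n(j)=a$ eventually. A visible $i$ matches $j$ exactly when $x_n(i)=x_n(j)$ eventually. Erasing a set $B$ of invisible names affects neither the first condition for $a\notin B$ nor the second condition. So (D2) holds.

By Proposition 3.2, it suffices to check adequacy for an exchangeable $f=f^\circ:A\to X^{\mathbb N}$. Fix an input. The table is invariant under finite permutations, and hence so is the pattern of the output $(x_n)$. If $x_n(i)=x_m(j)$ for some $n\ne m$, then this holds for all $n\ne m$. In that case $x_1(i)=x_3(j)=x_2(i)$, so $x_n(i)$ does not depend on $n$. Call such registers *constant*. Registers holding $0$ or an input name are also constant.

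The non-constant registers hold new names. These are shared neither between different $n$ nor with constant registers, and their equality pattern within $x_n$ does not depend on $n$. Resampling keeps the constant registers and refills the others with new names in the same pattern, independently for each $n$. Thus $\mathsf{es}^{(\mathbb N)}f=f$.

*Failure of positivity.* Let $f$ be the state that writes one new name into both a visible and a sealed register. Let $g$ be the projection onto the sealed register. Then $gf$ has normal form $0$, so it is deterministic. The first output matches the visible register in $\langle g,\mathrm{id}\rangle f$, but not in $\langle gf,f\rangle$.

*Failure of representability.* Let $X$ be a single visible register, and suppose that $PX$ exists. Then $PX$ has a deterministic state, namely $p^\sharp$ for $p$ the state producing a new name. A deterministic state has no visible output register, since copying a new name differs from generating two. So $PX$ has only sealed registers. By (D1), $\mathsf{samp}$ always outputs a new name, which contradicts $\mathsf{samp}\,\mathrm{id}_X^\sharp=\mathrm{id}_X$.

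For (2), apply Theorem 4.5 to $\mathsf{Name}$. The failure of positivity persists in the larger category.

For (3), take the category with one object $I$ and morphisms $0,1,2,\dots$. Composition and tensor are both given by $\max$, and all structure maps are the identity $0$. Every morphism is copyable, so this category is quasi-Markov and positive. It has $I^{\mathbb N}=I$ and $\mathsf{es}=\mathrm{id}$. The chain $0\sqsupseteq1\sqsupseteq2\sqsupseteq\cdots$ has no lower bound. ∎

### A.2. Gram Matrices

**Proof of Theorem 4.10.** The objects of our category are countable sets. A morphism $J\to J'$ assigns to each symmetric complex $J\times J$ matrix $M$ a pair $(N,R)$. Here $N$ is a symmetric complex $J'\times J'$ matrix, and $R$ is a complex $J'\times J$ matrix with finitely many nonzero entries in each row. One may think of $M$ and $N$ as Gram matrices of families of vectors, and of $R$ as transporting their inner products with all other vectors.

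If $f(M)=(N,R)$ and $g(N)=(N',R')$, put $(gf)(M):=(N',R'R)$. The tensor product is disjoint union on objects. If $f_i(M_i)=(N_i,R_i)$, put
$$(f_1\otimes f_2)\begin{pmatrix}M_1&C\\C^T&M_2\end{pmatrix}:=\left(\begin{pmatrix}N_1&R_1CR_2^T\\R_2C^TR_1^T&N_2\end{pmatrix},\ R_1\oplus R_2\right).$$
Block multiplication shows that this is functorial, associative and symmetric. Each row-finite $R$ gives a morphism $M\mapsto(RMR^T,R)$, compatibly with composition and tensor. This supplies the identities and all structure maps, with copying given by stacking two identity matrices. The empty set is terminal, so we have a Markov category. Marginalization restricts $N$ and deletes rows of $R$, so disjoint unions are Kolmogorov products.

Let $a:=(1+\sqrt{-1})/2$. Then
$$a+\bar a=1,\qquad a^2+\bar a^2=0,\qquad 2a\bar a=1.$$
For an object $J$, define $e:J^{\mathbb N}\to J$ by $e(L):=(L_{11},\,aP_1+\bar aP_2)$. Here $L_{nm}$ are the blocks of $L$, and $P_n$ projects onto the $n$-th block.

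At each input, an exchangeable $f:A\to J^{\mathbb N}$ has a common diagonal block $D$, a common off-diagonal block $O$, and a common row block $S$ in its second component. The corresponding blocks of $e^{(\mathbb N)}f$ are
$$D,\qquad(a^2+\bar a^2)D+2a\bar aO=O,\qquad(a+\bar a)S=S.$$
So $e$ satisfies adequacy, with parameters by Proposition 3.2.

Now let $X$ be a singleton, and define $p:X\to X$ by $p(M):=(M+1,1)$. At $M=0$, the morphism $p^{(\mathbb N)}$ returns the identity matrix and the column $\mathbf 1$ of ones. Suppose that some $e':X^{\mathbb N}\to X$ satisfies the second equation of (4.2). Then $\langle e',\mathrm{id}\rangle p^{(\mathbb N)}=\langle p,p^{(\mathbb N)}\rangle$. Let $R$ be the row vector that $e'$ assigns to the identity matrix. At $M=0$, comparing off-diagonal blocks gives $R=0$. Comparing second components gives $R\mathbf 1=1$, a contradiction. ∎

## Appendix B. Measure-Theoretic Proofs

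We start with a standard observation. Let $X$ be a subset of a Polish space with an empirical sampling morphism, and let $p$ be a probability measure on $X$. By adequacy, $\mathsf{es}(T\mid x)$ has mean $p(T)$ and second moment $p(T)^2$ under $p^{\mathbb N}$. Applying this to a countable generating algebra gives
$$\mathsf{es}(\,\cdot\mid x)=p\quad\text{for }p^{\mathbb N}\text{-almost all }x. \tag{B.1}$$

**Proof of Theorem 3.8.** (1) Let $\mathsf{es}_K$ be an empirical sampling morphism for $K$, which exists by [1, Corollary 3.13]. Let $D$ be the set of $x$ in its domain such that every atom of $\mathsf{es}_K(\,\cdot\mid x)$ occurs in $x$. This set is invariant. It is Borel by the Lusin–Novikov theorem [16, Theorem 18.10], since a measure has only countably many atoms. By (B.1), it has full measure for every IID law. By de Finetti's theorem, it has full measure for every exchangeable law.

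Put $X:=K\setminus Z$. For $x\in D\cap X^{\mathbb N}$, the measure $\mathsf{es}_K(\,\cdot\mid x)$ has no atom in $Z$, so $Z$ is null for it. Hence $\mathsf{es}_X(T\cap X\mid x):=\mathsf{es}_K(T\mid x)$, for Borel $T$, is a well-defined kernel on $D\cap X^{\mathbb N}$. It is invariant. Adequacy follows by pushing exchangeable measures forward to $K^{\mathbb N}$.

Uncountable universally null sets exist in ZFC [17]. They are not Borel, since every uncountable Borel set carries an atomless probability measure. Their complements are therefore not standard Borel [16, Section 15.A].

(2) We use two results from descriptive set theory.

- *Borel codes* [16, Theorem 35.5]. For a Polish space $W$, there are a coanalytic $\Gamma\subseteq K$, an analytic $S\subseteq K\times W$ and a coanalytic $S'\subseteq K\times W$ such that $S_z=S'_z$ for $z\in\Gamma$, and these sections are exactly the Borel subsets of $W$.
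- *Uniformization* [16, Corollary 18.7]. If the nonempty sections of a Borel set have positive measure for a fixed Borel probability measure, then a Borel function selects a point from each of them.

Take $W=K^2\times\mathbb N^2$. Each $z\in\Gamma$ codes a Borel map $\Phi_z:K^2\to K^{\mathbb N}$, where the $m$-th bit of $\Phi_z(t)_n$ is $1$ exactly when $(t,n,m)\in S_z$. Every Borel map arises in this way. Fix an analytic, non-Borel set $A\subseteq K$. Define $X\subseteq K^2\times K$ by its sections over $t=(w,z)$:
$$X_t:=\begin{cases}K&\text{if }w\in A\text{ or }z\notin\Gamma,\\ \{\Phi_z(t)_n\mid n\in\mathbb N\}&\text{otherwise.}\end{cases}$$
The set $X$ is analytic. Indeed, for $z\in\Gamma$, the equation $y=\Phi_z(t)_n$ can be expressed by using $S$ for the bits equal to $1$ and the complement of $S'$ for the bits equal to $0$.

Suppose that $X$ has an empirical sampling morphism, and let $\lambda$ be the fair coin measure on $K$. Let $G$ be the set of sequences $x=((t_n,y_n))_n$ in the domain of $\mathsf{es}$ for which the image of $\mathsf{es}(\,\cdot\mid x)$ in $K^3$ is $\delta_{t_1}\otimes\lambda$. This condition can be tested on the countably many clopen sets, so $G$ is measurable. Thus $G=G'\cap X^{\mathbb N}$ for a Borel set $G'\subseteq(K^3)^{\mathbb N}$. Put
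$$H:=\{(t,(y_n))\mid((t,y_n))_n\in G'\},\qquad B:=\{t\in K^2\mid\lambda^{\mathbb N}(H_t)=1\}.$$
Both sets are Borel. For $t\in A\times K$, the measure $\delta_t\otimes\lambda$ lives on $X$, so (B.1) gives $t\in B$.

By uniformization, there is a Borel map $\Phi:K^2\to K^{\mathbb N}$ with $\Phi(t)\in H_t$ for all $t\in B$. Choose $z\in\Gamma$ with $\Phi=\Phi_z$. The Borel set $\{w\mid(w,z)\in B\}$ contains the non-Borel set $A$, so it contains some $w\notin A$. For $t=(w,z)$, the sequence $x:=((t,\Phi(t)_n))_n$ lies in $X^{\mathbb N}$ and in $G'$. Hence $\delta_t\otimes\lambda$ is the image of a probability measure on $X$. But $X_t$ is countable, so $\{t\}\times(K\setminus X_t)$ is a Borel set of full measure that is disjoint from $X$. This is a contradiction.

(3) Under analytic determinacy, any two non-Borel analytic sets are isomorphic as measurable spaces [18]. By (2), none of them has an empirical sampling morphism. Standard Borel spaces have one by [1, Corollary 3.13].

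If $V=L$, there is an uncountable coanalytic set $Z\subseteq K$ with no perfect subset [19, Chapter 25]. It is universally measurable. It is therefore universally null, since a set of positive measure for an atomless measure contains a perfect set. By (1), its complement is an analytic space that has an empirical sampling morphism and is not standard Borel. ∎
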